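\documentclass[11pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{mathptmx}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BS}{BS}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\begin{document}

\title{Bi-orderability and finite quotients of finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
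We construct two residually finite groups with finite $2$-dimensional classifying spaces and the same finite quotients, one of which is bi-orderable while the other is not even left-orderable. We show that bi-orderability also fails to be a profinite property among semidirect products of two finitely generated free groups. Finally, every finitely presented residually finite group is a retract of a finitely presented residually finite group which has the same profinite completion as one of its finitely presented bi-orderable subgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The finite quotients of a finitely generated group $G$ determine, and are determined by, its profinite completion $\wh G$ \cite{DFPR}. A property is called a \emph{profinite property} if it is shared by any two finitely generated residually finite groups with isomorphic completions. Many natural properties fail this test; see the survey \cite{BridsonSurvey}, and \cite{FF,Jang} for recent additions to the list.

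This paper concerns the chain of implications
\[
\text{bi-orderable}\ \Longrightarrow\ \text{locally indicable}\ \Longrightarrow\ \text{left-orderable}\ \Longrightarrow\ \text{torsion-free}.
\]
Lubotzky \cite{Lubotzky} showed that the last property is not profinite. For every finitely generated, recursively presented, residually finite group $\Gamma$, Bridson \cite{Bridson} found a finitely generated subgroup $F_\infty\rtimes F_4$ of $(F_4*\Gamma)\times F_4$ having the same completion as the whole group. This deals with the two middle properties. Jang and Kim \cite{JK} then proved that bi-orderability is not a profinite property, which answered a question of Piwek and Wykowski, and that neither is the existence of a generalized torsion element.

The orderable groups in \cite{Bridson,JK} are fiber products of maps with infinitely generated kernels. Bridson's groups are not finitely presented, and no finiteness property beyond finite generation is obtained in \cite{JK}. Moreover, the group that fails to be bi-orderable in \cite{JK} is $(F_n*\BS(1,-1))\times F_n$, which is still left-orderable. Our first result improves on both points.

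\begin{thm}[Corollary \ref{cor:typeF}]\label{thm:A}
There are residually finite groups $G_1$ and $G_2$, each the fundamental group of a finite aspherical $2$-complex, such that $\wh{G_1}\cong\wh{G_2}$, the group $G_1$ is bi-orderable, and $G_2$ is not left-orderable and has a generalized torsion element.
\end{thm}

Thus none of the first three properties in the chain is profinite among groups with finite classifying spaces. The fourth holds for all such groups. The dimension is the least possible, since groups of dimension one are free. For bi-orderability alone, the class of groups can be narrowed further.

\begin{thm}[Corollary \ref{cor:fbf}]\label{thm:B}
For suitable finite $k$ and $l$, there are two semidirect products $F_k\rtimes F_l$ with isomorphic profinite completions, one of which is bi-orderable while the other has a generalized torsion element.
\end{thm}

If we ask only for finite presentations, then bi-orderability of one group puts no restriction at all on the subgroups of the other.

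\begin{thm}[Corollary \ref{cor:everything}]\label{thm:C}
Let $\Gamma$ be a finitely generated residually finite group. There are a finitely generated residually finite group $G$ which retracts onto $\Gamma$, and a finitely generated bi-orderable subgroup $P<G$, such that the inclusion induces an isomorphism $\wh P\cong\wh G$. If $\Gamma$ is finitely presented, then $P$ and $G$ can be taken finitely presented.
\end{thm}

In particular, a finitely presented bi-orderable residually finite group can have the same finite quotients as a finitely presented residually finite group with torsion. Compared with Bridson's theorem, the subgroup is now bi-orderable, finite presentability is preserved, and $\Gamma$ need not be recursively presented.

We outline the proofs. The groups in Theorems \ref{thm:A} and \ref{thm:B} are HNN extensions of a product $F\times D$ of free groups along the graph of a homomorphism $D_0\to F$, where $D_0$ has index two in $D$. The key input is a finitely presented bi-orderable group $W$ with an element $w$ which lies outside a subgroup of index two, although $w^2$ dies in every finite quotient. From $W$ we obtain two graphs that are exchanged by an automorphism of $\wh F\times\wh D$. The ordering of $W$ makes the first graph relatively convex, whereas the second is not closed under square roots. The stable letters act by automorphisms like those in Miller's groups \cite{Miller}, and we match their actions using Gasch\"utz's lemma. That lemma was used by Piwek \cite{Piwek} to produce non-isomorphic groups $N\rtimes F_m$ with the same completion. The role of relative convexity in ordering amalgams goes back to Bergman \cite{Bergman}.

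Theorem \ref{thm:C} follows the fiber product method of \cite{PT,BG,Bridson}, together with the observation of Jang and Kim that a left-ordering of the common quotient yields a bi-ordering of the kernel. We apply one construction twice: the first application gives a left-orderable group, and the second a bi-orderable one. (Fiber products are iterated in a different way in \cite{Jang}.) Finite presentability comes from a variant of the 1-2-3 theorem \cite{BBMS,BHMS}.

Section \ref{sec:prelim} collects the background. The HNN extensions are defined and ordered in Section \ref{sec:hnn}, and the fiber products in Section \ref{sec:fiber}. The three theorems are deduced in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orderable groups}
A group is \emph{left-orderable} if it has a total order invariant under left multiplication, and \emph{bi-orderable} if it has one invariant under multiplication on both sides. A non-trivial element is a \emph{generalized torsion element} if some non-empty product of its conjugates is trivial; bi-orderable groups have none. We use the following facts, for which see \cite{DNR} and, for the last one, \cite[Corollary 5.3]{BludovGlass}.

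\begin{fact}\label{fact:orders}
\begin{enumerate}
\item Both kinds of orderability pass to subgroups, direct products and free products. Left-orderability also passes to extensions and directed unions.
\item If $G/K$ is bi-orderable and $K$ has a bi-ordering invariant under conjugation by $G$, then $G$ is bi-orderable.
\item An amalgam of two left-orderable groups over an infinite cyclic subgroup is left-orderable.
\end{enumerate}
\end{fact}

A $G$-set is \emph{orderable} if it has a $G$-invariant total order. A subgroup $C<G$ is \emph{relatively convex} if the $G$-set $G/C$ is orderable. This notion is transitive. Indeed, suppose $C<C'<G$ and that $C'/C$ and $G/C'$ are ordered. Compare $gC$ with $hC$ by their images in $G/C'$ if these differ, and otherwise put $gC<hC$ when $C<g^{-1}hC$ in $C'/C$.

\subsection{Magnus ordering}
We need an equivariant form of the Magnus ordering of a free group; compare \cite[Section 3]{JK}.

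\begin{defn}
A $\ZZ G$-module is \emph{monomial} if it has a finite filtration by submodules in which each successive quotient embeds in a permutation module $\ZZ[Y]$ on an orderable $G$-set $Y$.
\end{defn}

\begin{lem}\label{lem:magnus}
Let $G$ act by automorphisms on a free group $K$ of any rank. If $K^{\ab}$ is monomial, then $K$ has a $G$-invariant bi-ordering.
\end{lem}

\begin{proof}
If $Y$ is ordered, call an element of $\ZZ[Y]$ positive when the largest element of its support has a positive coefficient. Combining such orders lexicographically, we see that a monomial module is a $G$-invariantly ordered abelian group.

Submodules of monomial modules are monomial. So are tensor products over $\ZZ$, because all the groups involved are torsion-free, hence flat, and $\ZZ[Y]\otimes\ZZ[Y']=\ZZ[Y\times Y']$, where $Y\times Y'$ is ordered lexicographically. Let $(\gamma_nK)$ be the lower central series. By the Magnus--Witt theorem \cite[Chapter 5]{MKS}, it has trivial intersection, and $\gamma_nK/\gamma_{n+1}K$ embeds naturally in $(K^{\ab})^{\otimes n}$. Each of these quotients therefore has a $G$-invariant order. Declare $k\in\gamma_nK\setminus\gamma_{n+1}K$ positive if its image in $\gamma_nK/\gamma_{n+1}K$ is positive.
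\end{proof}

The abelianizations that we meet are computed by the next lemma.

\begin{lem}\label{lem:tree}
Let $G$ be an HNN extension of $B$ with stable letters $z_1,\dots,z_m$ and edge groups $C_1,\dots,C_m<B$. Let $G\to\overline G$ be an epimorphism that is injective on $B$. Then its kernel $K$ is free, and there is an exact sequence of $\ZZ\overline G$-modules
\[
0\to K^{\ab}\to\bigoplus_{j=1}^m\ZZ[\overline G/C_j]\to\ZZ[\overline G/B]\to\ZZ\to0 .
\]
\end{lem}

\begin{proof}
The group $K$ acts freely on the Bass--Serre tree. The sequence comes from the cellular chain complex of the quotient graph, whose fundamental group is $K$.
\end{proof}

\subsection{Profinite completion}
The completion $\wh G$ is the inverse limit of the finite quotients of $G$. An inclusion $P<G$ induces an isomorphism $\wh P\cong\wh G$ exactly when every homomorphism from $P$ to a finite group extends uniquely to $G$. We then say that $P$ is a \emph{Grothendieck subgroup} of $G$. This relation is transitive, and it is preserved by direct and free products.

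\begin{fact}[see \cite{RZ} and {\cite[Section 2]{Piwek}}]\label{fact:profinite}
\begin{enumerate}
\item Completion is right exact, and it takes pushouts of groups to pushouts of profinite groups.
\item If $N$ is finitely generated, then $\Aut(\wh N)$ is profinite and $\wh{N\rtimes Z}\cong\wh N\rtimes\wh Z$.
\item (Gasch\"utz) If $Z$ is free of finite rank, then any two continuous epimorphisms from $\wh Z$ to the same profinite group differ by an automorphism of $\wh Z$.
\end{enumerate}
\end{fact}

\subsection{Fiber products}
The \emph{fiber product} of two epimorphisms $p_i\colon X_i\to Q$ is
\[
P=\{(x_1,x_2)\in X_1\times X_2: p_1(x_1)=p_2(x_2)\}.
\]
Writing $K_i=\ker p_i$, we have $K_1\times K_2<P$, $P/K_1\cong X_2$ and $P/K_2\cong X_1$. The following is due in essence to Platonov and Tavgen \cite{PT}; see also \cite{BG,Bridson}. We include the proof since our $Q$ need not be finitely presented.

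\begin{prop}\label{prop:PT}
Suppose that $X_1$ and $X_2$ are finitely generated.
\begin{enumerate}
\item If $K_1$ is the normal closure in $X_1$ of a finite set, then $P$ is finitely generated.
\item If $\wh Q=1$ and $H_2(Q,\ZZ)=0$, then $P$ is a Grothendieck subgroup of $X_1\times X_2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The group $P$ is generated by the given finite set together with lifts of generators of $X_1$ and $X_2$.

(2) Let $f$ be a homomorphism from $P$ to a finite group. The subgroup $N=K_1\cap\ker f$ is normal in $X_1$. The centralizer of the finite group $K_1/N$ in $X_1/N$ has finite index, so it maps onto $Q$, with central kernel. This central extension splits because $H_1(Q,\ZZ)=H_2(Q,\ZZ)=0$. Hence $X_1/N\cong K_1/N\times Q$, and $f|_{K_1}$ extends to a homomorphism $X_1\to f(K_1)$. The same holds for $K_2$. Since $f(K_1)$ and $f(K_2)$ commute, we obtain a homomorphism on $X_1\times X_2$ which agrees with $f$ on $K_1\times K_2$. Two homomorphisms to a finite group always agree on a subgroup of finite index, and neither $P$ nor $X_1\times X_2$ has a proper subgroup of finite index containing $K_1\times K_2$. So this homomorphism extends $f$, and it is the only one that does.
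\end{proof}

\begin{prop}\label{prop:rips}
If $Q$ is finitely presented and $\wh Q=1$, then there is an epimorphism $H\to Q$ with finitely generated kernel, where $H$ is finitely presented, residually finite and bi-orderable.
\end{prop}

\begin{proof}
Rips \cite{Rips} provides an epimorphism with finitely generated kernel from a finitely presented $C'(1/6)$ group to $Q$. By \cite{Wise,Agol,HW}, that group has a subgroup $H$ of finite index which embeds in a right-angled Artin group. Thus $H$ is residually torsion-free nilpotent \cite{DK}, hence residually finite and bi-orderable. It still maps onto $Q$, since $\wh Q=1$.
\end{proof}

\section{The construction of bi-orderable HNN extensions}\label{sec:hnn}

\subsection{The groups}
Let $\tau=(\sqrt5-1)/2$. Let $W$ be Cleary's group of orientation-preserving piecewise linear homeomorphisms of $[0,1]$ with breakpoints in $\ZZ[\tau]$ and slopes in $\tau^{\ZZ}$. It is bi-orderable: call an element positive if its leftmost slope different from $1$ exceeds $1$. It is finitely presented \cite{Cleary}, its abelianization is $\ZZ^2\oplus\ZZ/2$, and its commutator subgroup is simple \cite[Section 5 and Theorem 6.4]{BNR}.

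Let $W_0$ be the kernel of the projection $W\to\ZZ/2$, and let $w\in W\setminus W_0$ represent the element of order two in $W^{\ab}$. Then $w^2$ lies in the infinite simple group $[W,W]$, and hence in every subgroup of finite index in $W$. Choose an epimorphism $\pi\colon F\to W_0$ from a free group of finite rank. Put $R=\ker\pi$ and choose $b\in F$ with $\pi(b)=w^2$. Then
\begin{equation}\label{eq:b}
b\text{ lies in the closure of }R\text{ in }\wh F .
\end{equation}
The fiber product
\[
\Pi=\{(f,f')\in F\times F:\pi(f')=w\pi(f)w^{-1}\}
\]
contains $R\times1$ and is finitely generated by Proposition \ref{prop:PT}(1). Choose an epimorphism $(\alpha,\alpha')\colon L\to\Pi$ from a free group $L$ of finite rank. Note that $\alpha(L)=F$. Define free groups
\[
A=L*\langle s\rangle,\qquad D=A*\langle e\rangle,
\]
and an epimorphism $\psi\colon D\to W$ by $\psi|_L=\pi\alpha$, $\psi(s)=w$ and $\psi(e)=1$. With $e'=s^{-1}es$, the preimages of $W_0$ in $A$ and $D$ are
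\[
A_0=L*sLs^{-1}*\langle s^2\rangle,\qquad D_0=A_0*\langle e\rangle*\langle e'\rangle .
\]
We define two epimorphisms $\phi_1,\phi_2\colon D_0\to F$. For $i=1,2$ and $l\in L$, set
\[
\phi_i(l)=\alpha(l),\qquad\phi_i(sls^{-1})=\alpha'(l),\qquad\phi_i(e)=\phi_i(e')=1 .
\]
They differ only on the remaining generator:
\[
\phi_1(s^2)=b,\qquad\phi_2(s^2)=1 .
\]
Checking on generators gives
\begin{equation}\label{eq:psi}
\pi\phi_1=\psi|_{D_0}.
\end{equation}

For $g,k,k'\in A_0$ we define two automorphisms of $D_0$. Let $\kappa_g$ be the restriction of the automorphism of $D$ that fixes $A$ pointwise and sends $e$ to $g^{-1}eg$. Let $\theta_{k,k'}$ fix $A_0$ pointwise, fix $e'$, and send $e$ to $k^{-1}ek'$. Then
\begin{equation}\label{eq:moves}
\kappa_g\kappa_h=\kappa_{gh},\qquad
\theta_{k,k'}\theta_{l,l'}=\theta_{kl,k'l'},\qquad
\kappa_g\theta_{k,k'}\kappa_g^{-1}=\theta_{gkg^{-1},\,gk'g^{-1}} .
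\end{equation}
Put $J_i=A_0\cap\ker\phi_i$ and
\[
S_i=\{\theta_{k,k'}\kappa_g: k,k'\in J_i,\ g\in A_0\}<\Aut(D_0).
\]
Since $A_0/J_i\cong F$, the group $J_i$ is the normal closure in $A_0$ of a finite set. So $S_i$ is finitely generated, by \eqref{eq:moves}. Also $\phi_i\sigma=\phi_i$ for every $\sigma\in S_i$.

Let $B=F\times D$, and regard $F$ and $D$ as subgroups of $B$. Define $\iota_i\colon D_0\to B$ by $\iota_i(d)=(\phi_i(d),d)$, and let $C_i=\iota_i(D_0)$. Given a free group $Z$ with basis $z_1,\dots,z_m$, where $m\ge1$, and a homomorphism $\rho\colon Z\to S_i$, set
\begin{equation}\label{eq:G}
G_i(\rho)=\left\langle B,z_1,\dots,z_m\ \middle|\ z_j\,\iota_i(d)\,z_j^{-1}=\iota_i\big(\rho(z_j)(d)\big)\ \text{ for } d\in D_0,\ 1\le j\le m\right\rangle .
\end{equation}
This is an HNN extension of $B$ in which every edge group is $C_i$. It is also the amalgam of $B$ and $D_0\rtimes_\rho Z$ along $C_i\cong D_0$.

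\begin{thm}\label{thm:hnn}
For every $\rho\colon Z\to S_1$, the group $G_1(\rho)$ is bi-orderable.
\end{thm}

\subsection{The ordering}
In this subsection we write $G=G_1(\rho)$, $\phi=\phi_1$ and $C=C_1$. Let $E=\ker\psi<D_0$. We shall order two quotients $G'$ and $G''$ of $G$, and then $G$ itself.

Let $G'$ be the quotient of $G$ by the normal closure of $E$. By \eqref{eq:psi}, the image of $\iota_1(d)$ in $B/E=F\times W$ is $(\phi(d),\pi\phi(d))$. So the image of $C$ is $\Delta=\{(f,\pi(f)):f\in F\}$. As $S_1$ preserves $\phi$, we get
\[
G'=\langle F\times W,z_1,\dots,z_m\mid [z_j,\Delta]=1\ \text{ for }1\le j\le m\rangle=U\rtimes(F\times W),
\]
where $U$ is the normal closure of the $z_j$.

\begin{lem}\label{lem:G'}
The subgroup $\Delta$ is relatively convex in $F\times W$, and $G'$ is bi-orderable.
\end{lem}

\begin{proof}
The action $(f,x)\cdot y=xy\pi(f)^{-1}$ of $F\times W$ on $W$ is transitive and preserves a bi-ordering of $W$. The stabilizer of $1$ is $\Delta$, which proves the first claim. By Lemma \ref{lem:tree}, $U$ is free and $U^{\ab}$ embeds in $\ZZ[(F\times W)/\Delta]^m$, so it is monomial. Now apply Lemma \ref{lem:magnus} and Fact \ref{fact:orders}(2).
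\end{proof}

The presentation \eqref{eq:G} also gives a homomorphism $\nu\colon G\to\Aut(D_0)$, under which $F$ acts trivially, $D$ acts by conjugation, and $Z$ acts by $\rho$. This action preserves $E$, which is normal in $D$ and is equal to $\ker(\pi\phi)$.

\begin{lem}\label{lem:E}
The free group $E$ has a bi-ordering invariant under $\nu(G)$.
\end{lem}

\begin{proof}
Put $E_A=E\cap A$, so that $J_1<E_A<A_0$ and $A/E_A\cong W$. The group $E$ is the free product of $E_A$ and the free group on the elements $aea^{-1}$, where $a$ runs over a transversal of $E_A$ in $A$. Hence $E_A^{\ab}$ embeds in $E^{\ab}$ with quotient $\ZZ[W]$, and for every $a\in A$ the element $aea^{-1}$ represents the basis element $\psi(a)$.

Both $F$ and $Z$ fix $E_A$ pointwise, and $D$ acts on $E^{\ab}$ through $W$. So $E_A^{\ab}$ is a submodule on which $G$ acts through the projection $G\to G'\to W$. By Lemma \ref{lem:tree}, applied to $A\to W$ with trivial base group, it embeds in a finite sum of copies of the regular module of $W$. The corresponding $G$-set is orderable.

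Now consider the quotient $\ZZ[W]$. The group $F$ acts trivially, $d\in D$ acts by left multiplication by $\psi(d)$, and $\kappa_g$ acts by right multiplication by $\psi(g)^{-1}$. The basis is represented by the elements $aea^{-1}$ and $ae'a^{-1}$ with $a\in A_0$. If $k,k'\in J_1$, then $\theta_{k,k'}$ multiplies the former on both sides by elements of $E_A$ and fixes the latter, so it acts trivially. Thus $G$ permutes the basis $W$ and preserves a bi-ordering of it. We have shown that $E^{\ab}$ is monomial, and Lemma \ref{lem:magnus} applies.
\end{proof}

Let $G''$ be the image of $G$ in $G'\times\Aut(D_0)$.

\begin{lem}\label{lem:G''}
The group $G''$ is bi-orderable, the map $B\to G''$ is injective, and $C$ is relatively convex in $G''$.
\end{lem}

\begin{proof}
The kernel of $B\to G'$ is $E$, and $\nu$ is injective on $E$ because $D_0$ has trivial center. So $B$ embeds in $G''$. The copy of $E$ lies in $1\times\Aut(D_0)$. It is normalized by $G''$, which acts on it through $\nu$. Therefore $G''/E=G'$, and $G''$ is bi-orderable by Lemmas \ref{lem:G'} and \ref{lem:E}.

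Let $V$ be the preimage of $\Delta$ under $G''\to F\times W$. We check that each inclusion in
\[
C<EC<V<G''
\]
is relatively convex. For the last inclusion this is Lemma \ref{lem:G'}. For the middle one, we have $V/E=U\rtimes\Delta$ and $EC/E=\Delta$. The coset space is thus $U$, with the action $u\delta\cdot u'=u\delta u'\delta^{-1}$, and this action preserves the restriction to $U$ of a bi-ordering of $G'$. For the first inclusion, note that every $(f,d)\in EC$ satisfies $d\in D_0$ and $\pi\phi(d)=\pi(f)$. Hence $EC$ acts on $R$ by
\[
(f,d)\cdot r=\phi(d)rf^{-1}.
\]
This action preserves the restriction to $R$ of a bi-ordering of $F$, and the stabilizer of $1$ is $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hnn}]
Let $K$ be the kernel of $G\to G''$. By Lemmas \ref{lem:tree} and \ref{lem:G''}, $K$ is free and $K^{\ab}$ embeds in $\ZZ[G''/C]^m$, where $G''/C$ is orderable. So $K$ has a $G$-invariant bi-ordering by Lemma \ref{lem:magnus}. Since $G''$ is bi-orderable, so is $G$.
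\end{proof}

\section{The construction of bi-orderable fiber products}\label{sec:fiber}

This section is independent of Section \ref{sec:hnn} and has its own notation. We write $\Gamma^2=\Gamma\times\Gamma$.

\begin{thm}\label{thm:fiber}
Let $\Gamma$ be a finitely generated group. There are an integer $n$, a finitely generated, residually finite, bi-orderable group $H$, and a finitely generated left-orderable Grothendieck subgroup
\[
P<(\Gamma^2*F_n)\times H .
\]
They can be chosen so that $P$ is bi-orderable if $\Gamma$ is left-orderable, and so that $P$ and $H$ are finitely presented if $\Gamma$ is finitely presented.
\end{thm}

We first construct the common quotient for the fiber product. For groups $Y<X$, let $I(X,Y)$ be the kernel of the augmentation $\ZZ[X/Y]\to\ZZ$. We use the standard properties of modules of type $\FP_n$ \cite[Chapter VIII]{Brown}.

\begin{lem}\label{lem:Q}
For every finitely generated group $\Gamma$, there is a group $Q>\Gamma^2$ with the following properties.
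\begin{enumerate}
\item $Q$ is obtained from $\Gamma^2$ by adding finitely many generators and relations.
\item $\wh Q=1$ and $H_2(Q,\ZZ)=0$.
\item If $\Gamma$ is left-orderable, then so is $Q$.
\item If $\Gamma$ is finitely presented, then $I(Q,\Gamma^2)$ is a $\ZZ Q$-module of type $\FP_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal H=\langle a_i\ (i\in\ZZ/4)\mid a_{i+1}^{-1}a_ia_{i+1}=a_i^2\rangle$ be Higman's group. It has no non-trivial finite quotients \cite{Higman}, it is acyclic with a finite classifying space \cite{DV}, and it is left-orderable \cite{RT}. To \emph{cap} an element $y$ of infinite order in a group $Y$ means to pass to $Y*_{y=a_1}\mathcal H$. This kills $y$ in all finite quotients.

If $\gamma_1,\dots,\gamma_r$ generate $\Gamma$, then $\Gamma*\langle t\rangle$ is generated by the elements $t,t\gamma_1,\dots,t\gamma_r$, all of infinite order. Cap each of them, and call the result $L$. Then $L$ is finitely generated and $\wh L=1$, so $L$ is perfect. Next form the mitosis of Baumslag, Dyer and Heller \cite{BDH},
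\[
M=\langle L\times L,c,d\mid c(x,1)c^{-1}=(1,x),\ d(x,1)d^{-1}=(x,x)\ \text{ for }x\in L\rangle .
\]
Finally, cap $c$ and $d$ to obtain $Q$. Since $\Gamma$ and $L$ are finitely generated, (1) holds.

(2) Clearly $\wh Q=1$. All homology below has integer coefficients. As $L$ is perfect, $H_2(L\times L)=H_2(L)\oplus H_2(L)$, and the Mayer--Vietoris sequence of $M$ contains
\[
H_2(L)\oplus H_2(L)\to H_2(L)\oplus H_2(L)\to H_2(M)\to0 .
\]
The first map is $(u,v)\mapsto(u,-u-v)$, which is onto. Hence $H_2(M)=0$. Moreover, $H_1(M)$ is free abelian on $c$ and $d$. Since $\mathcal H$ is acyclic, the Mayer--Vietoris sequence of $Q$ now gives $H_2(Q)=0$.

(3) Capping preserves left-orderability by Fact \ref{fact:orders}(3). So it is enough to show that $M$ is left-orderable when $L$ is. The kernel of the map from $M$ to the free group on $c,d$ is the fundamental group of a tree of copies of $L\times L$. In this tree of groups, each edge group is a retract of both adjacent vertex groups. The kernel is the directed union of the groups carried by finite subtrees, and we show by induction that these are left-orderable. Adding one vertex to a finite subtree replaces its group $Y$ by $Y*_L(L\times L)$, which retracts onto $Y$. The kernel of the retraction meets the edge groups trivially, so it is a free product of a free group and subgroups of $L\times L$. The claim now follows from Fact \ref{fact:orders}(1).

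(4) Call an inclusion $Y<X$ \emph{tame} if $I(X,Y)$ is of type $\FP_2$ over $\ZZ X$. Tameness is transitive, since for $Y'<Y<X$ there is an exact sequence
\[
0\to\ZZ X\otimes_{\ZZ Y}I(Y,Y')\to I(X,Y')\to I(X,Y)\to0 .
\]
The following inclusions are tame.
\begin{itemize}
\item $Y<X$, where $X$ is an HNN extension of $Y$ along a finitely presented subgroup $C$. Here $I(X,Y)\cong\ZZ[X/C]$, by the chain complex of the Bass--Serre tree.
\item $Y<X$, where $X$ is obtained by capping. Here the tree gives $I(X,Y)\cong\ZZ X\otimes_{\ZZ\mathcal H}I(\mathcal H,\langle a_1\rangle)$. This is of type $\FP_\infty$, because $\mathcal H$ and $\langle a_1\rangle$ are.
\item $Y\times\Lambda<X\times\Lambda$, where $Y<X$ is tame and $\Lambda$ is finitely presented. To see this, tensor a free resolution of $I(X,Y)$ over $\ZZ X$ with a free resolution of $\ZZ$ over $\ZZ\Lambda$.
\end{itemize}
If $\Gamma$ is finitely presented, then so is $L$, and $\Gamma<L$ is tame. Hence every inclusion in the chain $\Gamma\times\Gamma<L\times\Gamma<L\times L<M<Q$ is tame.
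\end{proof}

The 1-2-3 theorem \cite{BBMS,BHMS} requires $Q$ to be of type $\mathrm F_3$, which we have not arranged. We use the following variant.

\begin{lem}\label{lem:123}
Let $p_i\colon X_i\to Q$ be epimorphisms of finitely presented groups, with kernels $K_i$. Suppose that $K_1$ is free, that $K_1^{\ab}$ is a finitely presented $\ZZ Q$-module, and that $K_2$ is finitely generated. Then the fiber product $P$ is finitely presented.
\end{lem}

\begin{proof}
Choose a finite set $T_1$ which normally generates $K_1$ in $X_1$, hence in $P$, and a finite set $T_2$ which generates $K_2$. By Proposition \ref{prop:PT}(1), there is an epimorphism $\wt P\to P$ from a finitely presented group. Lift $T_i$ to a finite set $\wt T_i\subset\wt P$. Let $\wt K_1$ be the normal closure of $\wt T_1$, and let $\wt K_2$ be the subgroup generated by $\wt T_2$. After imposing on $\wt P$ finitely many relations that hold in $P$, we may assume:
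\begin{enumerate}[label=(\alph*)]
\item $\wt K_2$ is normal and commutes with $\wt T_1$, and therefore with $\wt K_1$;
\item the maps $\wt P/\wt K_2\to X_1$ and $\wt P/\wt K_1\to X_2$ are isomorphisms.
\end{enumerate}
For (a) this is clear. For (b), the kernel of $\wt P\to X_1$ is normally generated by finitely many elements, and each of them has the same image in $P$ as some element of $\wt K_2$. We impose these equalities, and treat $X_2$ in the same way.

By (b), the kernel of $\wt P\to P$ is $N=\wt K_1\cap\wt K_2$. By (a), it is central in $\wt K_1$. Since $\wt K_1/N=K_1$ is free, $\wt K_1\cong N\times K_1$. We obtain an exact sequence
\[
0\to N\to\wt K_1^{\ab}\to K_1^{\ab}\to0
\]
of modules over $\wt P/\wt K_1\wt K_2=Q$. The middle term is generated by $\wt T_1$, and the last is finitely presented. Thus $N$ is a finitely generated module, that is, the normal closure in $\wt P$ of a finite set.
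\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
Take $Q$ from Lemma \ref{lem:Q}. There is an epimorphism $p_1\colon\Gamma^2*F_n\to Q$ which is the inclusion on $\Gamma^2$, and whose kernel $K_1$ is the normal closure of a finite set. By Lemma \ref{lem:tree}, $K_1$ is free and there is an exact sequence
\begin{equation}\label{eq:K1}
0\to K_1^{\ab}\to(\ZZ Q)^n\to I(Q,\Gamma^2)\to0 .
\end{equation}
If $\Gamma$ is finitely presented, then so is $Q$, and we take $p_2\colon H\to Q$ from Proposition \ref{prop:rips}. Otherwise, let $p_2$ be any epimorphism from a free group $H$ of finite rank. By Proposition \ref{prop:PT}, the fiber product $P$ is a finitely generated Grothendieck subgroup of $(\Gamma^2*F_n)\times H$.

As $K_1$ is free and $P/K_1\cong H$, the group $P$ is left-orderable. If $\Gamma$ is left-orderable, then so is $Q$, and $K_1^{\ab}$ is monomial by \eqref{eq:K1}. In this case $P$ is bi-orderable, by Lemma \ref{lem:magnus} and Fact \ref{fact:orders}(2). If $\Gamma$ is finitely presented, then $K_1^{\ab}$ is a finitely presented module by \eqref{eq:K1} and Lemma \ref{lem:Q}(4). Lemma \ref{lem:123} then shows that $P$ is finitely presented.
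\end{proof}

\section{Proof of the main results}\label{sec:main}

We return to the notation of Section \ref{sec:hnn}. Three lemmas about the groups $G_i(\rho)$ remain to be proved.

\begin{lem}\label{lem:rf}
Each $G_i(\rho)$ is residually finite and is the fundamental group of a finite aspherical $2$-complex.
\end{lem}

\begin{proof}
The complex is the graph of spaces whose vertex space is a product of two finite graphs and whose edge spaces are finite graphs.

Consider the subgroups $B'=F'\times D'$, where $F'$ is normal of finite index in $F$, and $D'$ is a characteristic subgroup of finite index in $D_0$ contained in $\phi_i^{-1}(F')$. They are normal of finite index in $B$, and every subgroup of finite index contains one of them. Moreover, $B'\cap C_i=\iota_i(D')$ is normalized by all the stable letters. Hence $G_i(\rho)$ maps onto an HNN extension of the finite group $B/B'$ along the image of $C_i$. This quotient is virtually free, and so residually finite.

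The subgroup $C_i$ is closed in the profinite topology of $B$, being the equalizer of two homomorphisms $F\times D_0\to F$. So any given non-trivial reduced word remains non-trivial and reduced in the quotient once $B'$ is small enough. Britton's lemma completes the proof.
\end{proof}

\begin{lem}\label{lem:iso}
Let $\rho_i\colon Z\to S_i$, for $i=1,2$, be either both trivial or both surjective. Then $\wh{G_1(\rho_1)}\cong\wh{G_2(\rho_2)}$.
\end{lem}

\begin{proof}
We use the same names for homomorphisms and their continuous extensions. The image of $(\alpha,\alpha')\colon\wh L\to\wh F\times\wh F$ is closed and contains $R\times1$. By \eqref{eq:b}, there is therefore an element $\omega\in\wh L$ with
\[
\alpha(\omega)=b,\qquad\alpha'(\omega)=1 .
\]
Let $\eta$ be the automorphism of $\wh D$ that fixes $L$ and $e$ and sends $s$ to $s\omega$. It preserves $\wh A$, $\wh{A_0}$ and $\wh{D_0}$. For $l\in L$ we have
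\[
\eta(sls^{-1})=s(\omega l\omega^{-1})s^{-1},\qquad
\eta(s^2)=(s\omega s^{-1})\,s^2\,\omega,\qquad
\eta(e')=\omega^{-1}e'\omega .
\]
The map $\phi_2$ sends these elements to $\alpha'(l)$, $b$ and $1$, respectively. Thus $\phi_2\eta=\phi_1$ on $\wh{D_0}$, and consequently
\begin{equation}\label{eq:compatible}
(\Id\times\eta)\circ\iota_1=\iota_2\circ\eta .
\end{equation}

The definitions of $\kappa_g$ and $\theta_{k,k'}$ make sense for $g,k,k'\in\wh{A_0}$, and they give automorphisms of $\wh{D_0}$ depending continuously on these parameters. By right exactness, the closure of $J_i$ is $\overline J_i=\wh{A_0}\cap\ker\phi_i$. The closure of $S_i$ in $\Aut(\wh{D_0})$ is therefore
\[
\overline S_i=\{\theta_{k,k'}\kappa_g:k,k'\in\overline J_i,\ g\in\wh{A_0}\}.
\]
Since $\eta$ preserves $\wh A$ and fixes $e$, we have $\eta\kappa_g\eta^{-1}=\kappa_{\eta(g)}$. The automorphism $\eta\theta_{k,k'}\eta^{-1}$ fixes $\wh{A_0}$ pointwise and fixes $\eta(e')=\omega^{-1}e'\omega$, so it fixes $e'$. It follows that $\eta\theta_{k,k'}\eta^{-1}=\theta_{\eta(k),\eta(k')}$. As $\eta(\overline J_1)=\overline J_2$, we conclude that $\eta\overline S_1\eta^{-1}=\overline S_2$.

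There is now an automorphism $\xi$ of $\wh Z$ such that $\rho_2(\xi(z))=\eta\rho_1(z)\eta^{-1}$ for all $z\in\wh Z$. In the surjective case this follows from Gasch\"utz's lemma, and in the trivial case we take $\xi=\Id$. The pair $(\eta,\xi)$ defines an isomorphism
\[
\wh{D_0}\rtimes_{\rho_1}\wh Z\longrightarrow\wh{D_0}\rtimes_{\rho_2}\wh Z .
\]
By Fact \ref{fact:profinite}, $\wh{G_i(\rho_i)}$ is the profinite pushout of $\wh B$ and $\wh{D_0}\rtimes_{\rho_i}\wh Z$ over $\wh{D_0}$. The isomorphisms $\Id\times\eta$ and $(\eta,\xi)$ are compatible by \eqref{eq:compatible}, so the two pushouts are isomorphic.
\end{proof}

\begin{lem}\label{lem:notLO}
For every $\rho\colon Z\to S_2$, the group $G_2(\rho)$ has a generalized torsion element. If $\rho$ is surjective, then $G_2(\rho)$ is not left-orderable.
\end{lem}

\begin{proof}
The map $\phi_2$ kills $s^2$, $e$ and $e'$, so $\iota_2$ is the inclusion on the subgroup they generate. In particular, $Z$ commutes with $s^2$. Put $g=s^{-1}z_1sz_1^{-1}$. Since $s\notin C_2$, Britton's lemma gives $g\ne1$. On the other hand,
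\[
s^{-1}gs=s^{-2}z_1sz_1^{-1}s=z_1s^{-1}z_1^{-1}s=g^{-1},
\]
so $g$ is a generalized torsion element.

Now let $\rho$ be surjective, and suppose that $G_2(\rho)$ has a left-ordering. Reversing it if necessary, we may assume $s>1$. Put $p=(e')^{-1}se'$, and choose $\varepsilon\in\{\pm1\}$ with $p^\varepsilon>1$. Since $s^2\in J_2$, some $z\in Z$ satisfies $\rho(z)=\theta_{s^{-2\varepsilon},s^2}$. Then $z$ commutes with $s^2$ and $e'$, hence with $p^2$, and $zez^{-1}=s^{2\varepsilon}es^2$. From $e'=s^{-1}es$ we get
\[
p^{-\varepsilon}s^{-1}=(e')^{-1}s^{-\varepsilon-1}e,\qquad
p^{\varepsilon}s=(e')^{-1}s^{\varepsilon-1}es^2 .
\]
The exponent $-\varepsilon-1$ is even, so $z(p^{-\varepsilon}s^{-1})z^{-1}=p^\varepsilon s$. Writing $s_1=zsz^{-1}$ and $p_1=zpz^{-1}$, this reads
\[
p^\varepsilon\cdot s\cdot s_1\cdot p_1^\varepsilon=1 .
\]
In a left-ordered group, an element has the same sign as its square. Since $s_1^2=s^2$ and $p_1^2=p^2$, all four factors are positive. This is a contradiction.
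\end{proof}

\begin{cor}\label{cor:typeF}
Let $Z$ have finite rank large enough that there are epimorphisms $\rho_i\colon Z\to S_i$ for $i=1,2$. Then $G_1=G_1(\rho_1)$ and $G_2=G_2(\rho_2)$ have all the properties stated in Theorem \ref{thm:A}.
\end{cor}

\begin{proof}
Such a $Z$ exists because $S_1$ and $S_2$ are finitely generated. Combine Theorem \ref{thm:hnn} with Lemmas \ref{lem:rf}, \ref{lem:iso} and \ref{lem:notLO}.
\end{proof}

\begin{cor}\label{cor:fbf}
The two groups $\langle B,z\mid[z,C_i]=1\rangle$, for $i=1,2$, have all the properties stated in Theorem \ref{thm:B}.
\end{cor}

\begin{proof}
These are the groups $G_i(\rho)$ with $m=1$ and $\rho$ trivial. By Theorem \ref{thm:hnn} and Lemmas \ref{lem:iso} and \ref{lem:notLO}, it only remains to identify their structure. Killing $F$ and $z$ defines a retraction onto $D$, which maps $C_i$ isomorphically onto $D_0$. Its kernel therefore acts on the Bass--Serre tree with trivial edge stabilizers. There are $[D:D_0]=2$ orbits of edges, and one orbit of vertices, with stabilizer $F$. So the kernel is $F*F_2$, and both groups have the form $(F*F_2)\rtimes D$.
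\end{proof}

\begin{cor}\label{cor:everything}
Every finitely generated residually finite group $\Gamma$ is a retract of a finitely generated residually finite group $G$ which has a finitely generated bi-orderable Grothendieck subgroup $P$. If $\Gamma$ is finitely presented, then $P$ and $G$ can be taken finitely presented.
\end{cor}

\begin{proof}
Theorem \ref{thm:fiber} gives a finitely generated left-orderable Grothendieck subgroup $P_1$ of the group $T=(\Gamma^2*F_n)\times H$. Applying the theorem again, now to $P_1$, gives a finitely generated bi-orderable Grothendieck subgroup $P$ of $(P_1^2*F_{n'})\times H'$. The latter group is in turn a Grothendieck subgroup of
\[
G=(T^2*F_{n'})\times H' .
\]
Thus $P$ is a Grothendieck subgroup of $G$. The group $G$ is built from copies of $\Gamma$, $H$, $H'$ and free groups by direct and free products. So it is finitely generated, it retracts onto $\Gamma$, and it is residually finite \cite{Gruenberg}. If $\Gamma$ is finitely presented, then so are $H$ and $P_1$, and therefore also $H'$, $P$ and $G$.
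\end{proof}

\begin{rmk}
We have not been able to unite Theorems \ref{thm:A} and \ref{thm:C}. We do not know whether Theorem \ref{thm:C} remains true with ``of type $\mathrm F_\infty$'' in place of ``finitely presented'', nor whether a residually finite bi-orderable group with a finite classifying space can have torsion in its profinite completion.
\end{rmk}

\end{document}
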